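# Discrete conformal maps on arbitrary meshes converge at an almost linear rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete conformal map (vertex scaling with Delaunay flips) from a polygon to an equilateral triangle, or from a simply connected domain to the disk. We prove that it differs from the Riemann map by at most $Cm\log^2(4/m)$, uniformly up to the boundary. Here $m$ is the mesh size measured through the Riemann map, and $C$ is absolute. Nothing is assumed about angles, degrees or boundary regularity, and the bound is optimal up to the logarithm. This extends the convergence theorem of Lin and Liu from equilateral to arbitrary triangulations. It also proves the conjecture of Luo, Luo, Rao and Zhao on convergence of discrete Riemann mappings.

## 1. Introduction

We write $A\lesssim B$ for $A\le CB$ with $C$ absolute, and $A\asymp B$ if also $B\lesssim A$.

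### 1.1 The maps

We consider two kinds of pairs $(S,X)$, each with a *height function* $t\ge0$.

- $S=\mathbb C$, and $X$ is a closed set with convex hull $\mathbb C$. Then $t^2+|x|^2$ is the largest convex function that is at most $|x|^2$ on $X$.
- $S$ is a closed Euclidean polyhedral surface, and $X$ is a finite set containing its cone points. Then $t^2=R^2-|x-c|^2$ on a Delaunay cell with circumdisk $B(c,R)$.

The *dome* $H$ is the graph of $t$ over $S\setminus X$, with the length metric induced by $(|dx|^2+dt^2)/t^2$. It is a complete hyperbolic surface. In the first case it is the boundary of the hyperbolic convex hull of $X\cup\{\infty\}$, and this is Thurston's theorem [EM]. In the second case its isometry class defines the discrete conformal class [BPS, GLSW].

**Setting A (triangle).** Let $P\subset\mathbb C$ be a closed Jordan polygon with interior $\Omega$. Let $V\subset P$ be a finite set containing the corners and three positively ordered boundary marks. Let $(S,X)$ be the double of $(P,V)$, and let $U$ be the open unit equilateral triangle.

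By [GLSW], $H$ is isometric to the dome of an essentially unique pair $(S',X')$, where $S'$ is the double of $\overline U$ and the marks correspond to the corners. By uniqueness, the isometry respects the doubling involutions. Composing it with the vertical projections gives an orientation-preserving homeomorphism $F:P\to\overline U$. This is the canonical map of [LSW, §7.1] and [LL]. Let $\psi:P\to\overline U$ be the Riemann map with the same values at the marks.

**Setting B (disk).** Let $\Omega\subsetneq\mathbb C$ be a simply connected domain. Let $V\subset\Omega$ be a *discrete approximation*, that is, a closed discrete subset meeting both sides of every crosscut. Put $X=V\cup(\mathbb C\setminus\Omega)$ and assume that $X$ has convex hull $\mathbb C$. This holds if $\Omega$ is bounded, or if $V$ is an $h$-net in $\Omega$ for some $h$. Let $U=\mathbb D$.

By [LLRZ, Theorem 1.6], $H$ is isometric to the dome of $X'=V'\cup(\mathbb C\setminus\mathbb D)$ for a discrete approximation $V'$ of $\mathbb D$. An orientation-preserving isometry gives, by vertical projection, a homeomorphism $F:\Omega\to U$. Its restriction $V\to V'$ is the *discrete Riemann mapping*. Let $\psi:\Omega\to U$ be a Riemann map vanishing at $F^{-1}(0)$.

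**The mesh.** For $c\in P$ in Setting A, or $c\in\Omega$ in Setting B, let
$$D_c=\{x:\operatorname{dist}(x,c)<\operatorname{dist}(c,X)\}.$$
Distances are Euclidean in Setting B and are measured inside $P$ in Setting A. The *conformal mesh* is
$$m=\sup_c\operatorname{diam}\psi(D_c).$$
If $V$ is the vertex set of a triangulation of $P$ with edge lengths at most $h$, then every $D_c$ has radius at most $h$.

### 1.2 Results

**Theorem 1.** In Setting A, and in Setting B after a suitable rotation of $\psi$,
$$\sup_\Omega|F-\psi|\lesssim \varepsilon_m:=m\log^2(4/m).$$

**Corollary 2.** Let $\Omega$ be a bounded Jordan domain with three distinct boundary marks. Let $P_n$ be marked polygons with arbitrary triangulations whose maximal edge lengths tend to $0$. Suppose that $\partial P_n\to\partial\Omega$ uniformly as parametrized Jordan curves, and that the marks converge to those of $\Omega$. Then $F_n^{-1}$ converges to the normalized Riemann map $\overline U\to\overline\Omega$, uniformly on the closed triangle.

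**Corollary 3.** In Setting B, suppose that $V$ is an $h$-net in $\Omega$ and $F(x_*)=0$. Suppose that $\delta=h/\operatorname{dist}(x_*,\partial\Omega)\le1$. Then for some real $\vartheta$,
$$\sup_\Omega|e^{i\vartheta}F-\psi|\lesssim\delta^{1/2}\log^2(4/\delta).$$

Conjecture 1.7 of [LLRZ] asserts that, for $1/n$-nets, the discrete Riemann mappings converge to $\psi$ on compact sets after rotations. Corollary 3 proves this, with a rate and uniformly on all of $\Omega$.

The *discrete conformal factor* at a vertex $v$ is $\lambda_v=\lim_{x\to v}t'(F(x))/t(x)$, where $t'$ is the target height. An edge $v_1v_2$ that is Delaunay on both sides is scaled by $\sqrt{\lambda_{v_1}\lambda_{v_2}}$.

**Theorem 4.** There are absolute constants $\alpha,C_0>0$ such that, in both settings, every vertex $v$ with $w=\operatorname{dist}(\psi(v),\partial U)\ge C_0\varepsilon_m$ satisfies
$$\left|\frac{\lambda_v}{|\psi'(v)|}-1\right|\lesssim(\varepsilon_m/w)^\alpha .$$

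**Proposition 5.** There is a marked polygon with a sequence of equilateral triangulations for which $m\to0$ and $\sup|F-\psi|\gtrsim m$.

We do not know whether the logarithm in Theorem 1 can be removed.

### 1.3 Previous work

Luo, Sun and Wu [LSW] proved convergence in Setting A for specially chosen equilateral triangulations, and conjectured it for all equilateral ones. Lin and Liu [LL] proved that conjecture. Their theorem, the best previous result in this setting, is the equilateral case of Corollary 2. Its proof uses rigidity of the triangular lattice and gives no rate. The problem in Setting B is posed as open in [LLRZ].

Other convergence results assume regular meshes and keep the triangulation fixed. Gu–Luo–Wu [GLW], Wu–Zhu [WZ] and Luo–Wu–Zhu [LWZ] treat smooth surfaces under angle conditions. Bücking [Bü] treats Dirichlet problems on acute lattices. For such meshes their rates for the conformal factors are better than that of Theorem 4. Glickenstein and Sidbury [GS] give convergence criteria under nondegeneracy hypotheses. For circle packings, convergence without degree bounds is due to He and Schramm [HS].

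The new features here are the removal of every mesh-quality hypothesis and a nearly optimal error bound with an absolute constant.

The proof expresses flatness at a vertex as equality of the areas of two hyperbolic Voronoi cells (§2). This yields a Caccioppoli inequality for the conformal factors that does not depend on the shape of the mesh (§3). A length–area argument controls the boundary layer (§4), and a $\bar\partial$-problem finishes the proof (§5).

## 2. Geometry of a dome

Identify $H$ with $S\setminus X$ by vertical projection. The symbols $ds,dA,\nabla,\Delta$ are hyperbolic, and $\nabla_0$ is the Euclidean gradient. Thus $|\nabla\log t|\le1$. We call $\int t\,ds$ and $\int t^2dA$ *dome length* and *dome area*. They are the Euclidean length and area on the graph, so they dominate length and area in $S$.

We use four standard properties of convex envelopes and Delaunay tessellations (see [BS] for polyhedral surfaces).

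- **(D1)** $t$ is continuous and vanishes exactly on $X$. The function $t^2+|x|^2$ is convex in flat charts.
- **(D2)** Every $x\notin X$ lies in the relative interior of a segment or triangle with vertices in $X$ on which $t^2+|x|^2$ is affine.
- **(D3)** Let $2c$ be a subgradient of $t^2+|x|^2$ at $x\notin X$, and let $R^2=t(x)^2+|x-c|^2$. Then $B(c,R)$ immerses isometrically in $S\setminus X$, and $R=\operatorname{dist}(c,X)$. On this *supporting disk*, $t^2\ge R^2-|\cdot-c|^2$. Its closure contains the simplex of (D2).
- **(D4)** In coordinates centred at an isolated point $v$ of $X$, the function $L=t^2+|x|^2$ is positively homogeneous of degree one near $v$. Indeed, wherever $L$ is small, the simplex of (D2) has $v$ as a vertex.

Moving from $x$ in the direction of $c$ in (D3) shows:

- **(D5)** If $t\le h$ on a flat disk $B(x,h)$, then the supporting disks at $x$ have radius at most $h$. In particular $|t\nabla_0t|\le h$ at $x$.

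Suppose that $t>0$ and $t^2+|x|^2$ is convex on an open subset of $\mathbb R^n$. Put $W=(1+|\nabla_0t|^2)^{1/2}$. Then, as distributions,
$$\operatorname{div}(\nabla_0t/W)\ge-n/(tW).\tag{2.1}$$
For smooth $t$, take the trace of $t\nabla_0^2t\ge-(I+\nabla_0t\otimes\nabla_0t)$ against $(I+\nabla_0t\otimes\nabla_0t)^{-1}$. In general, mollify $t^2+|x|^2$.

Part (b) of the next lemma is a local form of [LW, Theorem 4.1]. In Setting A, a point of a double is given the planar position of its folded image.

**Lemma 6.** The following hold for the source and the target in both settings.

(a) A segment of length $\ell$ on which $t\le h$ has dome length at most $2\ell+2h$.

(b) The set $\{|x-x_0|\le r,\ t\le r\}$ has dome area $\lesssim r^2$.

*Proof.* Write $W=1/W+|\nabla_0t|^2/W$. For (a), multiply (2.1) with $n=1$ by $t$ and integrate by parts. This gives $\int|\nabla_0t|^2/W\le\ell+2h$.

For (b), take a planar cutoff $\eta$ that equals $1$ on $B(x_0,r)$ and vanishes outside $B(x_0,2r)$. Test (2.1) with $\eta\,(\min(t,2r)-\delta)_+$ and let $\delta\to0$:
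$$\int_{0<t<2r}\eta|\nabla_0t|^2/W\le2\int\eta+2r\int|\nabla_0\eta|\lesssim r^2.\qquad\square$$

Realize the universal cover of $H$ as the hyperboloid $\mathbb H^2$, with $\langle o,p\rangle=\cosh\operatorname{dist}(o,p)$. Define
$$Y(p)=2t(p)p,\qquad K=\overline{\{aY(p):a\ge1,\ p\in\mathbb H^2\}},\qquad\rho(o)=\min_K\langle o,\cdot\rangle .$$
The function $\rho$ descends to $H$. In the polyhedral case $K$ is the Epstein–Penner hull [EP]. For a future null vector $q$, write $\beta_q=\langle\cdot,q\rangle$. Then $|\nabla\log\beta_q|=1$ and $\Delta\log\beta_q=1$.

**Lemma 7.**

(a) $K$ is convex, and every $Y(p)$ is a convex combination of null vectors of $K$.

(b) We have $t\le\rho\le2t$ and $|\nabla\log\rho|\le1$. For null $q\in K$, the ray from $o$ towards $q$ has dome length at most $\beta_q(o)$.

(c) For every $o$ there is a null $q\in K$ with $\rho(o)=\beta_q(o)$. On the ray from $o$ towards $q$, we have $\rho=\beta_q=\rho(o)e^{-s}$.

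We call a ray as in (c) *descending*.

*Proof.* (a) Convexity of $K$ is equivalent to the inequality $(1/t)_{ss}\le1/t$ along unit-speed geodesics. We prove it by Liberman's classical unrolling argument.

Let $\gamma$ be a short geodesic of $H$. By (D1), the region above the dome is locally convex in $\mathbb H^3$, and nearest-point projection to it does not increase length. Hence no nearby curve on or below the dome with the same endpoints is shorter than $\gamma$.

Unroll the vertical wall through $\gamma$ onto a hyperbolic half-plane. Then $\gamma$ becomes a graph $t(l)$ over horizontal arclength $l$. If $t^2+l^2$ were not convex, a geodesic arc would join two points of this graph beneath it, and would be shorter. So (2.1) applies with $n=1$. Since $ds=W\,dl/t$ and $(1/t)_s=-t_l/(tW)$,
$$d\big[(1/t)_s\big]\le\frac{dl}{t^2W}+\frac{t_l^2\,dl}{t^2W}=\frac{ds}{t}.$$

Over the simplex of (D2), the dome is a totally geodesic ideal simplex. On it, $1/t$ is the restriction of a linear function that is positive on future null vectors. So $Y$ maps it onto a flat simplex with null vertices.

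(b) We have $\langle o,Y(p)\rangle\ge t(p)e^{\operatorname{dist}(o,p)}\ge t(o)$ and $\langle o,Y(o)\rangle=2t(o)$. The function $\log\rho$ is a minimum of $1$-Lipschitz functions. On the ray towards $q$, we have $t\le\beta_q=\beta_q(o)e^{-s}$.

(c) By (a), the minimum defining $\rho(o)$ is attained at a null vector. The last claim follows from $\rho\le\beta_q$ and (b). $\square$

In the polyhedral case, the area formula in the next lemma is equivalent to the envelope formula of [LL, Proposition 6.3].

**Lemma 8.** Let $v$ be an isolated point of $X$ with cone angle $\Theta_v$. Then $v$ is a cusp of $H$. Each lift of this cusp carries a null vector $q\in K$, its *cusp vector*, with $t/\beta_q\to1$ at the cusp. The image $C_v\subset H$ of $\{\rho=\beta_q\}$ is closed, contains a punctured neighbourhood of $v$, and has hyperbolic area $\Theta_v$.

*Proof.* Extend the function $L$ of (D4) homogeneously. Let $J(\xi)$ be the curve $\{L=1\}$, parametrized by arclength. It is locally convex, surrounds $v$, and has total turning $\Theta_v$.

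The inversion $(x,t)\mapsto(x,t)/L$ takes the dome near $v$ isometrically to the upper part of the vertical cylinder over $J$. This gives half-plane coordinates $(\xi,y)$ on $\mathbb H^2$. The cusp is at $\infty$, its period is the length of $J$, and $t=y/(y^2+|J(\xi)|^2)$ for large $y$. For $o=(\xi_0,y_0)$ and $p=(\xi,y)$ with $y$ large,
$$\langle o,Y(p)\rangle=\frac{(\xi-\xi_0)^2+y^2+y_0^2}{y_0\,(y^2+|J(\xi)|^2)}.$$
Thus $Y(p)\to q$ along vertical rays, where $\beta_q=1/y$.

The set $K$ is convex, and a segment from $Y(p)$ to $q$ projects to a vertical ray. So $q$ minimizes $\langle o,\cdot\rangle$ on $K$ exactly when the displayed quantity is at least $1/y_0$ for all $\xi$ and all large $y$. This means
$$y_0^2\ge\sup_\xi\big(|J(\xi)|^2-(\xi-\xi_0)^2\big).$$
In particular $C_v$ contains a neighbourhood of the cusp. It is closed because the lifted horodisks $\{\beta_q\le a\}$ form a locally finite family for each $a$.

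The function inside the supremum is concave, because $J\cdot J_{\xi\xi}\le0$. Let $T$ and $n$ be the unit tangent and outer normal of a supporting line at $J(\xi)$, and let $\theta$ be its direction. By the first-order condition, the boundary of the region is the curve
$$(\xi_0,y_0)=(\xi-J\cdot T,\ J\cdot n).$$
On this curve $d\xi_0=(J\cdot n)\,d\theta$. The area over one period is therefore $\int d\xi_0/y_0=\int d\theta=\Theta_v$.

Two different cusp vectors tie only on a geodesic, so the regions of different lifts overlap in null sets. Hence $\Theta_v$ is also the area of $C_v$. $\square$

The cells of different vertices also overlap only in null sets. Moreover, $o\in C_v$ if and only if some descending ray from $o$ converges to $v$.

## 3. The interior estimate

We now work in Setting A or B. Identify the two domes by the given isometry, and write $t',K',\rho',C_v'$ for the target objects. If $q$ is a source cusp vector at $v$, the target cusp vector is $\lambda_vq$. Define
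$$\kappa=\rho'/\rho,\qquad d\mu=t'^2dA,\qquad\nu(E)=\mu(E)+\sum_{v\in V\cap E}\mu(C_v')\quad(E\subset\Omega).$$
The function $\kappa$ equals $\lambda_v$ near $v$, so it extends continuously over the vertices. For $v\in V\cap\Omega$, Lemma 8 gives
$$\operatorname{area}C_v=\operatorname{area}C_v'=2\pi.\tag{3.1}$$

**Lemma 9.** No component of $\{\kappa>a\}$ or $\{\kappa<a\}$ has compact closure in $\Omega$. Hence $\operatorname{osc}_B\kappa\le\operatorname{osc}_{\partial B}\kappa$ for every disk $B\Subset\Omega$.

*Proof.* By Lemma 7, $\kappa$ is nondecreasing along source descending rays and nonincreasing along target descending rays. Let $O\Subset\Omega$ be a component of $\{\kappa>a\}$.

A source descending ray from a point of $O$ stays in $O$. Since $t\to0$ along it, it converges to a vertex, which lies in $O$. Conversely, if $v\in O$, then $\kappa\ge\lambda_v>a$ on each target descending ray converging to $v$. So such a ray lies in $O$. Thus
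$$\bigcup_{v\in V\cap O}C_v'\ \subset\ O\setminus V\ \subset\ \bigcup_{v\in V\cap O}C_v .$$
The two unions are finite and have equal area by (3.1). The first is closed and $O\setminus V$ is open, so these two sets coincide. This contradicts the connectedness of $H$.

For $\{\kappa<a\}$, interchange source and target. $\square$

**Proposition 10.** Write $B_k=B(x_0,kr)$. Suppose that $B_6\Subset\Omega$ and $t\le h\le r/100$ on $B_6$. There is a measure $\mathcal E$ on $B_1$ with the following properties.

1. If $s\ge h$ and $B(x,2s)\subset B_1$, then $(\operatorname{osc}_{B(x,s)}\kappa)^2\lesssim\mathcal E\big(B(x,2s)\setminus B(x,s)\big)$.
2. $\mathcal E(B_1)\lesssim r^{-2}\nu(B_4)$.
3. If $\sup_{B_5}\kappa\le2\inf_{B_5}\kappa$, then $\mathcal E(B_1)\lesssim(\operatorname{osc}_{B_5}\kappa)^2$.

*Proof.* **Labels.** Let $N=V\cap B_5$, a finite set. A source descending ray from a point of $B_6$ has dome length at most $2h$. Hence the cells $C_v$ with $v\in N$ cover $B_4\setminus V$, and $C_v\subset B_3$ for $v\in B_2$.

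For almost every $o\in B_4$, define $i=i(o)\in N$ by $o\in C_i$. Define $j=j(o)\in N$ by $o\in C_j'$ if there is such a vertex. Otherwise put $j=*$ and $\lambda_*=0$.

At a lift of $o$, let $q_i,q_j$ be the source cusp vectors with $\rho=\beta_i$ and $\rho'=\lambda_j\beta_j$, where $\beta_i=\beta_{q_i}$ and $\beta_j=\beta_{q_j}$. By minimality,
$$\beta_i\le\beta_j\quad(j\ne*),\qquad\lambda_j\le\kappa\le\lambda_i .$$
Almost everywhere on $\{\lambda_i=\lambda_j\}$, we have $q_i=q_j$ and $\nabla\kappa=0$. With the convention $0/0=0$, put
$$d\mathcal E=(\lambda_i^2-\lambda_j^2)\,dA,\qquad Z=\frac{\lambda_i^2\,|\nabla\log\kappa|^2}{\lambda_i^2-\lambda_j^2}.$$

**The function $Z$ is bounded on average.** We claim that if $s\ge h$ and $B(x,R+s)\subset B_4$, then
$$\int_{B(x,R)}t^2Z\,dA\lesssim\int_{B(x,R+s)}t^2dA,\qquad\int_{B(x,R)}t'^2Z\,dA\lesssim\mu(B(x,R+s)).\tag{3.2}$$

We use the soft minimum familiar from entropic optimal transport. Let $q$ range over the source cusp vectors of all lifts of vertices $v\in N$, and put $u_q=\log\lambda_v$. For $k\ge2$ and $0\le\tau\le1$, set
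$$b_\tau=-\frac1k\log\sum_q\exp\big(-k(\log\beta_q+\tau u_q)\big).$$
The sum is a finite combination of Eisenstein series. It converges locally uniformly with its derivatives, so $b_\tau$ is a smooth function on $H$.

Regard the normalized summands as probabilities. Then $\nabla b_\tau$ is the mean of $\nabla\log\beta_q$, so $|\nabla b_\tau|\le1$. Likewise $\partial_\tau b_\tau$ is the mean of $u_q$. Differentiating again,
$$-\partial_\tau^2b_\tau=k\operatorname{Var}(u),\qquad1-\Delta b_\tau=k\operatorname{Var}(\nabla\log\beta),\qquad-\partial_\tau\nabla b_\tau=k\operatorname{Cov}(u,\nabla\log\beta).$$
Cauchy–Schwarz, first in $q$ and then in $\tau$, gives
$$|\nabla b_1-\nabla b_0|^2\le\big(\partial_\tau b_\tau|_{\tau=0}-\partial_\tau b_\tau|_{\tau=1}\big)\int_0^1(1-\Delta b_\tau)\,d\tau .$$

Let $k\to\infty$. Almost everywhere on $\{j\ne*\}$, the left side tends to $|\nabla\log\kappa|^2$, and the first factor on the right tends to $\log(\lambda_i/\lambda_j)$.

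Let $f\ge0$ be Lipschitz, compactly supported in $H$, and zero outside $B_4$. Integration by parts gives $\int f(1-\Delta b_\tau)\,dA\le\int(f+|\nabla f|)\,dA$. By Fatou's lemma,
$$\int_{\{0<\lambda_j<\lambda_i\}}f\,\frac{|\nabla\log\kappa|^2}{\log(\lambda_i/\lambda_j)}\,dA\le\int(f+|\nabla f|)\,dA .$$
Now $|\nabla\log\kappa|\le2$, and $1/(1-e^{-2a})\le1+1/(2a)$ for $a>0$. Also $Z\le4$ on $\{j=*\}$. Therefore
$$\int fZ\,dA\lesssim\int(f+|\nabla f|)\,dA.$$

Cusps have finite area, so a cutoff extends this to $f$ that reach into the cusps, provided $f$ and $\nabla f$ are bounded. Take $f=\chi t^2$ or $f=\chi t'^2$, where $\chi$ is a planar cutoff with $|\nabla_0\chi|\le1/s$. Since $|\nabla\chi|\le t/s\le1$, this proves (3.2).

**Proof of 1.** Let $A=B(x,2s)\setminus B(x,s)$. Apply Lemma 9 on the circles about $x$ in $A$, and then the coarea formula. Using $\kappa\le\lambda_i$,
$$s\operatorname{osc}_{B(x,s)}\kappa\le\int_At|\nabla\kappa|\,dA\le\Big(\int_At^2Z\,dA\Big)^{1/2}\mathcal E(A)^{1/2}.$$
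The first factor is $\lesssim s$ by (3.2) and Lemma 6(b).

**Proof of 2.** Let $0\le\eta\le1$ be a $2/r$-Lipschitz function on $S$ that equals $1$ on $B_{3/2}$ and vanishes outside $B_2$. Put $\eta_v=\eta(v)$ and $\eta_*=0$. Multiply (3.1) by $\eta_v^2\lambda_v^2$ and sum:
$$\int_{B_3}(\eta_i^2\lambda_i^2-\eta_j^2\lambda_j^2)\,dA=\sum_v\eta_v^2\lambda_v^2\operatorname{area}(C_v'\setminus B_3).\tag{3.3}$$
Suppose that $v\in B_2$ and $o\in C_v'\setminus B_3$, with $\rho'(o)=\lambda_v\beta_q(o)$. Lemma 7(b) in the source gives $\beta_q(o)\ge r$, so $\lambda_v\le2t'(o)/r$. Thus the right side of (3.3) is at most $4r^{-2}\nu(B_2)$.

On $B_1$ we have $\eta_i=1$, so the integrand in (3.3) is at least $\lambda_i^2-\lambda_j^2$. It remains to bound its negative part on $B_3$. The integrand is nonnegative if $j=*$ or $q_i=q_j$. Otherwise we use
$$a^2\Phi-b^2\Psi\ge-(a-b)^2\frac{\Phi\Psi}{\Phi-\Psi}\qquad(\Phi>\Psi\ge0),\tag{3.4}$$
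which rearranges to $(a\Phi-b\Psi)^2\ge0$.

Let $\ell^2=\langle q_i,q_j\rangle/2$. On the geodesic from $q_i$ to $q_j$, suitably parametrized, $t\le\min(\beta_i,\beta_j)=\ell e^{-|s|}$. So the vertices $i,j$ are at distance at most $2\ell$ in $S$. Writing $q=\beta_q(o)\,(o-\nabla\log\beta_q)$ gives
$$4\ell^2=\beta_i\beta_j\,|\nabla\log\beta_j-\nabla\log\beta_i|^2\le\beta_j^2|\nabla\log\kappa|^2 .$$
By (3.4), the negative part of the integrand is therefore
$$\lesssim r^{-2}\lambda_j^2\beta_j^2Z=r^{-2}\rho'^2Z\le4r^{-2}t'^2Z.$$
By (3.2), its integral over $B_3$ is $\lesssim r^{-2}\mu(B_4)$. This proves 2.

**Proof of 3.** Let $a=\inf_{B_5}\kappa$. Along a target descending ray from $o\in B_4$, we have $t\le\rho'/a\le4he^{-s}$ as long as the ray stays in $B_5$. So its source length is at most $4h$. Consequently $j\ne*$ on $B_3$, and $C_v'\subset B_3$ for $v\in B_2$.

Repeat the proof of 2 with the weights $\lambda_v^2-a^2$ in place of $\lambda_v^2$. The right side of (3.3) now vanishes. The bound from (3.4) gains a factor $\lesssim(\operatorname{osc}_{B_5}\kappa)^2/a^2$. Finally $t'\le4at$ on $B_4$, so $\mu(B_4)\lesssim a^2r^2$ by Lemma 6(b). $\square$

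The next lemma passes from the conformal factor to the map.

**Lemma 11.** Suppose that $B=B(x,20h)\Subset\Omega$ and $t\le h$ on $B$. There is $a\in\mathbb C$ with $|a|=\kappa(x)$ such that
$$|F(z)-F(x)-a(z-x)|\lesssim h\operatorname{osc}_B\kappa\qquad(|z-x|\le h).$$

*Proof.* Scale the target so that $\sup_B\kappa=1$. Put $\delta=\operatorname{osc}_B\kappa$ and $\sigma=t'/t$.

**Step 1: $1-\delta\le\sigma\le1$ on $B(x,16h)$.** Let $p$ lie over this disk. By (D2), (D3) and (D5), $Y(p)$ is a convex combination of cusp vectors of vertices within distance $2h$. Their factors $\lambda_v$ are at most $1$, so these vectors lie in $K'$. Hence $Y(p)\in K'$, which says $\sigma(p)\le1$.

For the lower bound, take a supporting plane of $K$ at $Y(p)$. Its normal lies in the closed future cone. If the normal were null, $t$ would grow like $e^s$ along the ray towards it. That ray would be vertical, which is impossible in a graph. So the normal is some $o\in\mathbb H^2$. With $D=\operatorname{dist}(o,p)$,
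$$\rho(o)=2t(p)\cosh D,\qquad\rho'(o)\le2t'(p)\cosh D .$$
Thus $\kappa(o)\le\sigma(p)$.

It remains to locate $o$. At distance $s$ along the geodesic from $p$ to $o$, the dome length travelled is at most
$$t(p)e^s\le\rho(o)e^{s-D}\le\rho\le2t.$$
This is at most $2h$ while the geodesic remains over $B$. So it never leaves $B$, and $\kappa(o)\ge1-\delta$.

**Step 2: a length inequality.** Consider a source segment of length $\ell$ that avoids $V$, with arclength $l$. Put $k=tt_l$. Suppose that $\Lambda-\delta_1\le\sigma\le\Lambda$ and $|k|\le h$ on the segment. Since the domes are isometric,
$$|F_l|^2=\sigma^2(1+t_l^2)-(\sigma t)_l^2\le\sigma^2-2\sigma\sigma_lk .$$
Hence $|F_l|\le\sigma-k\sigma_l$. By (D1), $l+k$ is nondecreasing. With $g=\Lambda-\sigma$, integration by parts gives
$$\int|F_l|\,dl\le\Lambda\ell-\int g\,d(l+k)+[kg]_0^\ell\le\Lambda\ell+2h\delta_1 .\tag{3.5}$$
By continuity, the resulting bound on the distance between the images of the endpoints also holds for segments through vertices. In particular, by (D5),
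$$|F(z_1)-F(z_2)|\le|z_1-z_2|+2h\delta\qquad(z_1,z_2\in B(x,h)).$$
This proves the lemma if $\delta$ exceeds any fixed positive constant. So assume that $\delta$ is small, and in particular $\delta\le1/2$.

**Step 3: the reverse inequality.** Let $\ell'$ be the distance from $F(x)$ to $\partial F(B(x,16h))$. On a segment realizing this distance, $t'\le h$. By Lemma 6(a) and $\sigma\ge1/2$, we have $16h\le2(2\ell'+2h)$. So $\ell'\ge3h$.

By (D5) in the target, (3.5) applies to $F^{-1}$ on $B(F(x),2h)$, with $\Lambda=1+2\delta$ and $\delta_1=2\delta$. This disk contains $F(B(x,h))$. Hence $F$ preserves distances in $B(x,h)$ up to an error $O(h\delta)$.

By polarization, $F$ is within $O(h\delta)$ of a Euclidean isometry on $B(x,h)$. Since $F$ preserves orientation, comparing winding numbers shows that this isometry does too. Finally, $\kappa(x)=1-O(\delta)$. $\square$

## 4. An oscillation bound up to the boundary

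Put $\varphi=\psi^{-1}$ and $G=F\circ\varphi:U\to U$. From now on, $\mu$ and $\nu$ also denote their push-forwards to $U$ under $\psi$.

**Lemma 12.** There is an absolute $r_0>0$ such that, for $\zeta\in\overline U$ and $2m\le r\le r_0$,
$$\operatorname{diam}G(U\cap B(\zeta,r))^2\lesssim\mu\big(B(\zeta,105r)\setminus B(\zeta,r)\big).$$

*Proof.* If $\zeta$ is within $20r$ of a corner of $U$, replace $\zeta$ by that corner and $r$ by $21r$. We may then assume that the sets $\gamma_s=U\cap\partial B(\zeta,s)$, for $r\le s\le4r$, are connected and have diameter at least $r$. It suffices to prove the bound with the annulus $A=\{z\in U:r\le|z-\zeta|\le4r\}$.

A *crossing* is a path in $\varphi(A)\setminus V$ from $\varphi(\gamma_r)$ to $\varphi(\gamma_{4r})$. Let
$$d=\inf_{2r\le s\le3r}\operatorname{diam}\varphi(\gamma_s)>0.$$

**Every crossing has diameter $\gtrsim d$.** Suppose that a crossing has diameter $\delta$ and contains $x_1$, and let $\delta<d_1<d/2$. Put $M=\log(d_1/\delta)$. Truncate $\log|x-x_1|$ to the range $[\log\delta,\log d_1]$.

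This function has Dirichlet integral at most $2\pi M$. It oscillates by $M$ on each $\varphi(\gamma_s)$ with $2r\le s\le3r$. Conformal invariance and Cauchy–Schwarz give $M^2\int_{2r}^{3r}ds/(2\pi s)\le2\pi M$. So $M\lesssim1$, which proves the claim. In particular $d<\infty$.

Choose $s\in[2r,3r]$ so that $\gamma=\varphi(\gamma_s)$ has diameter at most $2d$, and fix $x_0\in\gamma$.

**Every crossing contains a point with $|x-x_0|\le4d$ and $t(x)\le2d$.** Consider the centres of the supporting disks at the points of the crossing. They form a connected set, because subdifferentials are convex, compact and upper semicontinuous. In Setting A, fold these centres into $P$.

If $c$ is such a centre for $x$, then $x\in D_c$, so $|\psi(x)-\psi(c)|\le m$. Hence some centre $c$ lies on $\overline\gamma$. Let $R$ be its radius.

The set $D_c$ is $B(c,R)$ in Setting B. In Setting A it is the component of $P\cap B(c,R)$ containing $c$, because shortest paths in $P$ bend only at vertices. If $R>2d$, then $\gamma\subset D_c$, and so $r\le m$, a contradiction. Therefore $R\le2d$. The corresponding point $x$ satisfies $|x-c|\le R$ and $t(x)\le R$.

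**A short separating set.** Let
$$Q=\{x\in\varphi(A):|x-x_0|\le8d,\ t(x)\le8d\}.$$
A crossing either stays in $Q$, or travels dome length at least $4d$ in $Q$ from the point just found. In either case its dome length in $Q$ is at least $c_1d$, with $c_1>0$ absolute.

Let $f_0(x)$ be the infimum, over paths from $\varphi(U\cap B(\zeta,r))$ to $x$, of the dome length spent in $Q$. Put $f=\min(1,f_0/(c_1d))$. Then $f$ extends continuously over the vertices, and $|\nabla f|\lesssim(t/d)\mathbf 1_Q$ almost everywhere. Moreover, $f\circ F^{-1}$ equals $0$ on $E_0$ and $1$ on $E_1$, where
$$E_0=G(U\cap B(\zeta,r)),\qquad E_1=G(U\setminus\overline B(\zeta,4r)).$$
Both sets are connected. By Cauchy–Schwarz and Lemma 6(b),
$$\int_U|\nabla_0(f\circ F^{-1})|\le\int t'|\nabla f|\,dA\lesssim\frac1d\int_Qtt'\,dA\lesssim\mu(Q)^{1/2}.$$
By the coarea formula, some level set separating $E_0$ from $E_1$ has length $\ell\lesssim\mu(Q)^{1/2}$. We may assume that $\ell$ is small.

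Since $U$ is homeomorphic to the plane, one component of this level set already separates $E_0$ from $E_1$. That component lies in a disk $\overline B(z,\ell)$ with $z\in U$. For the triangle and for the disk, $U\setminus B(z,10\ell)$ lies in one component of $U\setminus\overline B(z,\ell)$. So $E_0$ or $E_1$ has diameter at most $20\ell$.

Finally, $\operatorname{diam}E_1\ge1$. In Setting A its closure contains two corners. In Setting B it accumulates at $\partial\mathbb D$, and it either contains $0$ or has compact complement in $\mathbb D$. Thus $\operatorname{diam}E_0\le20\ell$. $\square$

## 5. Proof of Theorem 1

We may assume that $m$ is below a small absolute constant. In Setting B, rotate $\psi$ so as to minimize $\sup|F-\psi|$. Put
$$\varepsilon=\max\big(m,\ \sup_U|G-\mathrm{id}|\big)\le2 .$$

### 5.1 Area and oscillation

Suppose that $B(\zeta,s)\subset U$ misses $\psi(V)$. Two applications of Koebe's quarter theorem show that $\psi(D_{\varphi(\zeta)})$ contains $B(\zeta,s/16)$. So $s\le8m$.

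Thus $\psi(V)$ is $O(m)$-dense in $U$, and $F(V)$ is $O(\varepsilon)$-dense. By (D3), $t'\lesssim\varepsilon$ everywhere. By Lemma 7(b), each $C_v'$ lies within $O(\varepsilon)$ of $F(v)$ in the target. Lemma 6(b) now gives
$$\nu(B(\zeta,r))\lesssim r^2\qquad(r\ge\varepsilon).\tag{5.1}$$

Extend $G$ beyond $U$ as follows. In Setting A, extend it equivariantly under the group generated by the reflections in the sides, as in [LL]. In Setting B, put $G(z)=G(1/\bar z)$ for $|z|>1$.

Lemma 12 then bounds the oscillation of the extension on full disks centred in $\overline U$. Summing it over disjoint annuli and using (5.1), we get
$$\operatorname{osc}_{B(\zeta,\theta R)}G\lesssim\frac{R}{\sqrt{\log(1/\theta)}}\tag{5.2}$$
whenever $\zeta\in\overline U$, $\varepsilon\le R\le2$, $\theta R\ge2m$, and $\theta$ is small.

### 5.2 The Cauchy–Riemann defect

Let $G_m$ be the convolution of $G$ with a smooth radial probability kernel at scale $m$, supported in $B(0,m)$. For $\zeta\in\overline U$, put $w=w(\zeta)=\max(m,\operatorname{dist}(\zeta,\partial U))$. We claim that, for absolute $c,C>0$,
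$$\int_{U\cap B(\zeta,cw)}|\bar\partial G_m|^2\lesssim(m/w)^2\,\nu(B(\zeta,Cw)).\tag{5.3}$$
If $w\lesssim m$, this follows from $|\nabla_0G_m(z)|\lesssim m^{-1}\operatorname{osc}_{B(z,m)}G$ and Lemma 12.

Suppose instead that $w/m$ is large. Let $x=\varphi(\zeta)$ and $d=\operatorname{dist}(x,\partial\Omega)$. By Koebe's theorems, $\psi$ multiplies distances in $B(x,3d/4)$ by factors $\asymp w/d$.

A supporting disk at $x_1\in B(x,d/2)$ contains a segment from $x_1$ of length $\min(t(x_1),d/4)$. The image of this segment under $\psi$ has diameter at most $m$. Hence
$$t\le h:=C_1md/w\quad\text{on }B(x,d/2).\tag{5.4}$$
Enlarge $C_1$ so that $\varphi(B(z,m))\subset B(\varphi(z),h)$ for $z\in B(\zeta,cw)$.

Apply Proposition 10 at $x$ with $r=d/12$. A complex affine map composed with $\varphi$ is holomorphic. So Lemma 11 and Proposition 10(1) give
$$|\bar\partial G_m(z)|^2\lesssim(h/m)^2\,\mathcal E\big(B(\varphi(z),40h)\big).$$
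Integrating in $z$ gives the bound $O(h^2\mathcal E(B_1))$. Now (5.3) follows from Proposition 10(2).

Put $k=(m\varepsilon)^{1/2}+m\log(4/m)$. We next show that
$$\int_{U\cap B(\zeta,r)}|\bar\partial G_m|\lesssim rk\qquad(\zeta\in\overline U,\ \varepsilon\le r\le4).\tag{5.5}$$
Split $U$ into the layers $\{s\le w<2s\}$, where $s=2^nm$.

For $s\le r$, the part of the layer in $B(\zeta,r)$ has area $\lesssim rs$. Cover it by disks as in (5.3) whose enlargements have bounded overlap. The enlargements lie in $B(\zeta,O(r))$ and within $O(s)$ of $\partial U$. By (5.1), their union has $\nu$-measure $\lesssim r\max(s,\varepsilon)$. By Cauchy–Schwarz, the layer contributes
$$\lesssim rm\max(1,\varepsilon/s)^{1/2}.$$
These terms sum to $O(rk)$. Only boundedly many layers with $s>r$ meet $B(\zeta,r)$. By (5.3) and (5.1), each of them contributes $O(rm)$. This proves (5.5).

In Setting B we also need a boundary estimate. The map $G$ is a homeomorphism of $\mathbb D$, so $|G|\to1$ at the circle. Lemma 12 then gives $1-|G_m(z)|\lesssim\mu(B(z,Cm))^{1/2}$ for $|z|=1$. The same Cauchy–Schwarz argument yields
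$$\int_{\partial\mathbb D\cap B(\zeta,r)}(1-|G_m|)\,|dz|\lesssim rk\qquad(\varepsilon\le r\le4).\tag{5.6}$$

### 5.3 Averaging

Let $\theta$ be a small absolute constant, to be chosen last. The implied constants below do not depend on it. If $\theta\varepsilon<2m$, the theorem holds, so assume otherwise.

Put $g=G_m-\mathrm{id}$. Let $M_\zeta$ denote the average over $U\cap B(\zeta,\theta\varepsilon/2)$. By (5.2),
$$|G(\zeta)-\zeta-M_\zeta g|\lesssim\varepsilon/\sqrt{\log(1/\theta)}.\tag{5.7}$$
Also $M_\zeta\big(|z-\cdot|^{-1}\big)\lesssim(\theta\varepsilon+|z-\zeta|)^{-1}$. Hence, if a measure $\omega$ on $\overline U$ satisfies $\omega(B(\zeta,r))\le ar$ for $\varepsilon\le r\le4$, dyadic summation gives
$$M_\zeta\int\frac{d\omega(z)}{|z-\cdot|}\lesssim a\big(\theta^{-1}+\log(4/\varepsilon)\big).\tag{5.8}$$

### 5.4 The triangle

In Setting A, $g$ is doubly periodic. It has mean zero, because it is equivariant under a rotation of order three. So $g$ is the convolution of $\bar\partial g$ with the derivative of the Green function of a fixed flat torus. This kernel is $O(1/\text{distance})$. Folding the torus onto $\overline U$ does not increase distances, so
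$$|g(\zeta)|\lesssim\int_U\frac{|\bar\partial G_m(z)|}{|z-\zeta|}\,d^2z\qquad(\zeta\in U).$$
By (5.5), (5.7) and (5.8),
$$\varepsilon\lesssim\frac{\varepsilon}{\sqrt{\log(1/\theta)}}+k\big(\theta^{-1}+\log(4/m)\big).$$
Fix $\theta$ small enough to absorb the first term. Then
$$\varepsilon\lesssim(m\varepsilon)^{1/2}\log(4/m)+m\log^2(4/m),\tag{5.9}$$
and hence $\varepsilon\lesssim m\log^2(4/m)$.

### 5.5 The disk

We first show that $\varepsilon\to0$ as $m\to0$, uniformly over all instances of Setting B. Take any sequence of instances with $m\to0$. By (5.2) with $R=2$, a subsequence of the maps $G$ converges uniformly. The limit extends continuously to $\overline{\mathbb D}$ and has modulus one on the circle.

By (5.5), the limit is holomorphic, so it is a finite Blaschke product. It fixes $0$ and has degree one, since each $G$ is an orientation-preserving homeomorphism fixing $0$. So it is a rotation. By our choice of the rotation of $\psi$, we get $\varepsilon\to0$ along the subsequence. This proves the assertion.

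Now define
$$T(\zeta)=-\frac1\pi\int_{\mathbb D}\left(\frac{\bar\partial g(z)}{z-\zeta}+\frac{\zeta^3\,\overline{\bar\partial g(z)}}{1-\bar z\zeta}\right)d^2z .$$
Then $\bar\partial T=\bar\partial g$ in $\mathbb D$, and $\operatorname{Re}(\bar\zeta T)=0$ on the circle.

On the circle put $n=\operatorname{Re}(\bar\zeta g)$. Since $|G_m|^2=1+2n+|g|^2$ and $|g|\lesssim\varepsilon$,
$$|n|\lesssim1-|G_m|+\varepsilon^2.$$
Let $\mathcal Sn$ be the Schwarz integral of $n$. The holomorphic function $g_0=g-T-\zeta\,\mathcal Sn$ satisfies $\operatorname{Re}(\bar\zeta g_0)=0$ on the circle. Comparing Fourier coefficients gives
$$g_0=a-\bar a\zeta^2+ib\zeta,\qquad a\in\mathbb C,\ b\in\mathbb R .$$

The kernels of $T$ and $\mathcal S$ are $O(1/|z-\zeta|)$. So (5.5)–(5.8) give, for all $\zeta\in\mathbb D$,
$$|G(\zeta)-\zeta-M_\zeta g_0|\lesssim E:=\frac{\varepsilon}{\sqrt{\log(1/\theta)}}+(k+\varepsilon^2)\big(\theta^{-1}+\log(4/\varepsilon)\big).$$

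We claim that $\varepsilon\lesssim E$. We may assume $E\le\varepsilon$. Then $|a|+|b|\lesssim\varepsilon$, so $|M_\zeta g_0-g_0(\zeta)|\lesssim\theta\varepsilon^2\le E$. Since $G(0)=0$, it follows that $|a|\lesssim E$. Hence
$$\sup_{\mathbb D}|G(\zeta)-e^{ib}\zeta|\lesssim E+b^2\lesssim E .$$
The left side is at least $\varepsilon$, by our choice of rotation. This proves the claim.

Fix $\theta$ to absorb the first term of $E$. For small $m$, the number $\varepsilon$ is small enough to absorb the $\varepsilon^2$ term as well. We obtain (5.9) again, and Theorem 1 follows. $\square$

## 6. Proofs of the remaining results

**Proof of Corollary 2.** By Radó's theorem, in the three-point form of [LSW, Theorem 6.3], the normalized Riemann maps $\varphi_n:\overline U\to P_n$ converge uniformly to the normalized Riemann map $\varphi:\overline U\to\overline\Omega$.

The diameters of the sets $D_c$ tend to zero uniformly, and $\varphi$ is injective on the compact set $\overline U$. Hence $m_n\to0$. Theorem 1 gives $\varphi_n^{-1}\circ F_n^{-1}\to\mathrm{id}$ uniformly, and so $F_n^{-1}\to\varphi$ uniformly. $\square$

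**Proof of Corollary 3.** Write $d(x)=\operatorname{dist}(x,\partial\Omega)$. Koebe's theorems give
$$|\psi'(x)|\asymp\frac{1-|\psi(x)|}{d(x)},\qquad d(x)\gtrsim d(x_*)\,(1-|\psi(x)|)^2 .$$
So $|\psi'(x)|\lesssim(d(x)d(x_*))^{-1/2}$. Each $D_c$ is a round disk in $\Omega$ of radius at most $h$. Integrating along its radii gives $m\lesssim\delta^{1/2}$. Now apply Theorem 1. $\square$

**Proof of Theorem 4.** Let $d=\operatorname{dist}(v,\partial\Omega)$ and $A=|\psi'(v)|\asymp w/d$. Take $h\asymp md/w$ as in (5.4), and put $\omega(s)=\operatorname{osc}_{B(v,s)}\kappa$.

Apply Proposition 10 at $v$ with $r=d/12$. By part 2 and (5.1), $\mathcal E(B_1)\lesssim A^2$. Summing part 1 over dyadic annuli gives
$$\omega(s)^2\log(d/s)\lesssim A^2\qquad(h\le s\le d/50).$$
Next apply Lemma 11 with $s$ in place of $h$, and compare $F$ with $\psi$ by Theorem 1:
$$|\lambda_v-A|\lesssim\omega(20s)+As/d+\varepsilon_m/s\qquad(h\le s\le d/50).\tag{6.1}$$
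Choose $s_0$ to be a small fixed multiple of $d$, and then take $C_0$ large. The last two estimates show that $\sup\kappa\le2\inf\kappa$ on $B(v,5s_0)$.

For $100h\le r\le s_0$ and $h\le s\le r/4$, parts 1 and 3 of Proposition 10 now give
$$\omega(s)^2\log(r/s)\lesssim\omega(5r)^2 .$$
So $\omega$ is halved whenever the radius is divided by a suitable absolute constant. By iteration, $\omega(s)\lesssim A(s/d)^{2\alpha}$ for $h\le s\le s_0$, with an absolute $\alpha\in(0,1/2]$. Take $s=d(\varepsilon_m/w)^{1/2}$ in (6.1). $\square$

**Proof of Proposition 5.** Let $P$ be the unit equilateral triangle, marked at the midpoints of its sides. Subdivide it into equilateral triangles of side $h=1/(2n)$. The map $\psi$ is $1/3$-Hölder, and $|\psi(x)-\psi(v)|\asymp|x-v|^{1/3}$ near a mark $v$. So $m\asymp h^{1/3}$.

We may suppose that $\sup|F-\psi|\le h^{1/3}$. Then $t'\lesssim h^{1/3}$ by §5.1.

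Use the source cusp coordinates of Lemma 8 at $v$. The curve $J$ is a regular hexagon of perimeter $6/h$, so $\{y>3/h\}$ has area $2$ over one period. The target cell $C_v'$ has area $2\pi/3>2$. It therefore contains a point with $y\le3/h$. At that point $\lambda_v/y=\rho'\lesssim h^{1/3}$, whence $\lambda_v\lesssim h^{-2/3}$.

Let $x$ lie on an edge from $v$, at distance $\delta h$ from $v$, where $\delta\le1/2$. At $x$ we have $1/y=L/t\le h\sqrt{2\delta}$. By Lemma 7(b) in the target,
$$|F(x)-F(v)|\le\lambda_v/y\lesssim\delta^{1/2}h^{1/3}.$$
But $F(v)=\psi(v)$ and $|\psi(x)-\psi(v)|\gtrsim\delta^{1/3}h^{1/3}$. For a small fixed $\delta$, this gives $|F(x)-\psi(x)|\gtrsim h^{1/3}\asymp m$. $\square$
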